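\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A- and D-Optimality of Group Divisible and Related Designs in the Class of All Block Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng (1978) proved that a group divisible design with $\lambda_2=\lambda_1+1$ and two groups is A- and D-optimal among all block designs of its size. We prove this for any number of groups. The argument also shows that a balanced incomplete block design remains A- and D-optimal when any set of disjoint blocks is lost. We then show that the strongly regular graph designs of Cheng and Bailey (1991), which include square lattices and partial geometries, are A- and D-optimal, and that every linked block design is A-optimal. In each case the competing designs may be non-binary and unequally replicated, and no parameter is assumed to be large.

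\medskip

\noindent\textbf{Running Title}: Unrestricted Optimality of Block Designs
\end{abstract}

\section{Introduction}

Incomplete block designs are used in variety trials, clinical studies and industrial experiments whenever a homogeneous set of units is too small to hold every treatment; see Shah and Sinha (1989) and the survey of Bailey and Cameron (2013). A design is \emph{A-optimal} if it minimizes the average variance of the estimated treatment differences. It is \emph{D-optimal} if it minimizes the volume of the confidence ellipsoid for the contrasts. A balanced incomplete block design (BIBD) has both properties (Kiefer (1975)). For most sizes of experiment, however, there is no BIBD, and an experiment planned as a BIBD ceases to be one when a block is lost.

The standard substitute is a \emph{group divisible design}. Here the treatments fall into groups of equal size, and two treatments share $\lambda_1$ blocks if they are in the same group and $\lambda_2$ blocks otherwise. For $\lambda_2=\lambda_1+1$, Takeuchi (1961) proved E-optimality, that is, the largest variance of a normalized contrast is as small as possible. Cheng (1978) proved optimality under a wide class of criteria, including A and D, when there are two groups. Cheng (1981) allowed more groups, but restricted the competitors to regular graph designs or, for blocks of size two, to simple graphs. Groups of size two were treated by Jacroux (1984) and Faghihi et al.\ (2012). Other results require numerical conditions on the parameters or a large number of blocks; see Jacroux (1985), Cheng (1992) and Cakiroglu and Cameron (2019). As far as we know, it has remained open whether these designs are always A- and D-optimal. The position is similar for a BIBD from which disjoint blocks have been removed, where Constantine (1981) obtained results on E-optimality.

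Two other classical families raise the same question. Cheng and Bailey (1991) showed that a connected two-class partially balanced design with $\lambda_2=\lambda_1\pm1$ and a singular concurrence matrix is optimal among \emph{binary, equally replicated} designs. A \emph{linked block design}, the dual of a BIBD, is optimal among equally replicated designs (Shah, Raghavarao and Khatri (1976)), and is E- and D-optimal among all designs (Cheng (1980, 1990)). Bagchi and Bagchi (2001) enlarged the class of competitors for many members of both families, under conditions on the eigenvalues. Equal replication cannot be taken for granted, since there are sizes for which every A-optimal design is very unequally replicated (Bailey (2007)).

Our argument in Section 2 resembles a device that Majumdar, Dean and Lewis (2007) used for crossover designs with subject dropout. They expressed the information matrix of a truncated design through completely symmetric matrices and nonnegative matrices describing the missing periods, and they controlled the latter through their row sums alone. We apply a similar decomposition to the \emph{competitor}, which we regard as a balanced design with some concurrences missing. The new difficulty is that the matrix of missing concurrences may have unequal row sums and negative entries. We therefore apply the row sum bound to one vector for each treatment, namely the indicator of that treatment and those it meets too seldom. When the resulting inequalities are added, the terms that come from negative entries have a favourable sign.

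In Section 2 we derive this bound and settle the problem for group divisible designs and for BIBDs with lost blocks. In Section 3 we use vectors indexed by blocks to treat the designs of Cheng and Bailey and the linked block designs.

Apart from the result on linked block designs, which concerns the A-criterion only, our theorems cover Kiefer's $\Phi_p$-criteria for $0\le p\le1$. We make no claim for $p>1$.

\section{Setup and general results}

Consider $v$ treatments in $b$ blocks of size $k$, where $2\le k<v$. Each response is the sum of a fixed treatment effect, a fixed block effect and an error, and the errors are uncorrelated with constant variance. For a design $d$, let $N=(n_{iB})$ be the $v\times b$ incidence matrix, $r_1,\dots,r_v$ the replications, and $NN'=(\lambda_{ij})$ the concurrence matrix. The design is \emph{binary} if every $n_{iB}$ is $0$ or $1$. Note that $\lambda_{ii}\ge r_i$, with equality for all $i$ exactly when $d$ is binary, and that $\sum_j\lambda_{ij}=kr_i$. We write $I$, $J$, $\one$ and $e_i$ for the identity matrix, the matrix of ones, the vector of ones and the $i$th unit vector. The information matrix is
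\[
C=\diag(r_1,\dots,r_v)-\frac1kNN'.
\]

Let $\mathcal D(v,b,k)$ be the class of \emph{all} connected designs, that is, those for which $C$ has rank $v-1$. Optimality always refers to this class. If $\mu_1,\dots,\mu_{v-1}$ are the nonzero eigenvalues of $C$, then a $\Phi_p$-optimal design minimizes $\sum\mu_i^{-p}$, where $p>0$. The case $p=1$ is A-optimality. A D-optimal (or $\Phi_0$-optimal) design minimizes $-\sum\log\mu_i$. For $s\ge0$ put
\[
F_s(d)=\sum_{i=1}^{v-1}\frac1{\mu_i+s}.
\]
We call a design \emph{F-optimal} if it minimizes $F_s$ for every $s\ge0$.

\medskip

\noindent\textbf{Example 1} \ Let $d_1$ have the $15$ blocks $\{i,i+1,i+3,i+7\}$ modulo $15$. It is group divisible with five groups $\{i,i+5,i+10\}$, $\lambda_1=0$ and $\lambda_2=1$. Its concurrence matrix is nonsingular. Two more designs are shown below, with columns as blocks.
\[
d_2:\ \begin{array}{cccccc}
1&4&7&1&2&3\\
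2&5&8&4&5&6\\
3&6&9&7&8&9
\end{array}
\qquad\qquad
d_3:\ \begin{array}{cccc}
1&1&3&5\\
2&2&4&6\\
3&7&7&9\\
4&8&8&10\\
5&9&11&11\\
6&10&12&12
\end{array}
\]
The design $d_2$ is a square lattice, and $d_3$ is a linked block design with concurrences $0$, $1$ and $2$. The distinct nonzero eigenvalues of $C$ are $3$ and $15/4$ for $d_1$, $1$ and $2$ for $d_2$, and $4/3$ and $2$ for $d_3$. The three designs are covered by Theorems 5, 9 and 11, respectively.

\medskip

\noindent\textbf{Lemma 2} \ \textit{An F-optimal design $d^*$ is $\Phi_p$-optimal for $0\le p\le1$. If $d$ is as good as $d^*$ under one of these criteria, then $F_s(d)=F_s(d^*)$ for some $s\ge0$.}

\medskip

\noindent\textbf{Proof} \ For $p=1$ take $s=0$. For the other cases, sum the identities
\[
\mu^{-p}=\frac{\sin\pi p}{\pi}\int_0^\infty\frac{s^{-p}}{\mu+s}\,ds\quad(0<p<1),
\qquad
-\log\mu=\int_0^\infty\Big(\frac1{\mu+s}-\frac1{1+s}\Big)ds
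\]
over the eigenvalues. $\blacksquare$

\medskip

The next lemma collects two standard facts. For equal row sums, part (i) is the bound for doubly stochastic matrices in Lemma 3 of Majumdar, Dean and Lewis (2007).

\medskip

\noindent\textbf{Lemma 3} \ \textit{(i) If $U=(u_{jl})$ is symmetric with nonnegative entries, then for every $x$,}
\[
x'\diag(U\one)x-x'Ux=\sum_{j<l}u_{jl}(x_j-x_l)^2\ge0.
\]
\textit{(ii) If $M$ is nonnegative definite with Moore--Penrose inverse $M^+$, and $f$ is in its column space, then $f'M^+f\ge2f'x-x'Mx$ for every $x$.}

\medskip

\noindent\textbf{Proof} \ For (i), expand the squares. For (ii), expand $(x-M^+f)'M(x-M^+f)\ge0$. $\blacksquare$

\medskip

\noindent\textbf{The matrix of missing concurrences.} Fix an integer $\lambda\ge1$ and a number $s\ge0$, and put $c=\lambda v+ks$. For $d\in\mathcal D(v,b,k)$, let $H$ have zero diagonal and off-diagonal entries $h_{ij}=\lambda-\lambda_{ij}$. Define
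\begin{equation}
M=kC+\lambda J+ksI=cI-\diag(H\one)+H. \label{M}
\end{equation}
The two expressions agree because they have the same off-diagonal entries and the same row sums $c$. The matrix $M$ is positive definite, and
\begin{equation}
\tr M^{-1}=\frac1c+\frac1kF_s(d). \label{trM}
\end{equation}
Write $H=P-Q$, where $p_{ij}=\max(h_{ij},0)$ and $q_{ij}=\max(-h_{ij},0)$. For each treatment $i$, let
\[
S_i=\{i\}\cup\{j:h_{ij}>0\},\qquad g_i=1+\sum_jh_{ij},\qquad q_i=\sum_jq_{ij},\qquad
w_i=\sum_{j\in S_i}\sum_{l\notin S_i}q_{jl}.
\]
Finally, put $\phi(\rho)=(k-1)\rho+\lambda-1+ks$. Then
\begin{equation}
c-g_i=kr_i-\lambda_{ii}+\lambda-1+ks\le\phi(r_i), \label{g}
\end{equation}
with equality for all $i$ exactly when $d$ is binary.

\medskip

\noindent\textbf{Theorem 4} \ \textit{For every $d\in\mathcal D(v,b,k)$ and all positive numbers $\phi_1,\dots,\phi_v$,}
\begin{equation}
\tr M^{-1}\ge\frac{c-1}{c}\sum_{i=1}^v\Big(\frac2{\phi_i}-\frac{\phi(r_i)}{\phi_i^2}\Big)
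+\frac1{c^2}\sum_{j<l}q_{jl}K_{jl}, \label{bound}
\end{equation}
\textit{where}
\[
K_{jl}=\frac c{\phi_j^2}+\frac c{\phi_l^2}-\sum_{i=1}^v\frac1{\phi_i^2}.
\]
\textit{If $Q=0$ and equality holds, then $d$ is binary, the distinct sets $S_i$ partition the treatments, and $h_{ij}=1$ for distinct $i,j$ in the same part.}

\medskip

\noindent\textbf{Proof} \ Fix $i$ and let $y$ be the indicator vector of $S_i$. Row $i$ of $M$ has sum $c$, and its entries outside $S_i$ have sum $-q_i$. Hence
\[
e_i'Me_i=c+1-g_i,\qquad e_i'My=c+q_i.
\]
Since the entries of $P$ are integers,
\begin{equation}
|S_i|\le1+\sum_jp_{ij}=g_i+q_i. \label{size}
\end{equation}
Applying Lemma 3(i) to $P$ and to $Q$ in (\ref{M}) gives
\begin{equation}
y'My=c|S_i|-\sum_{j\in S_i}\sum_{l\notin S_i}p_{jl}+w_i\le c|S_i|+w_i. \label{cut}
\end{equation}
It follows that
\begin{align*}
(ce_i-y)'M(ce_i-y)&\le c^2(c+1-g_i)-2c(c+q_i)+c(g_i+q_i)+w_i\\
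&=c(c-1)(c-g_i)-cq_i+w_i.
\end{align*}
Now use Lemma 3(ii) with $f=e_i$ and $x=(ce_i-y)/(c\phi_i)$. Together with (\ref{g}), this yields
\[
e_i'M^{-1}e_i\ge\frac{c-1}{c}\Big(\frac2{\phi_i}-\frac{\phi(r_i)}{\phi_i^2}\Big)+\frac{cq_i-w_i}{c^2\phi_i^2}.
\]
Sum over $i$. An unordered pair $\{j,l\}$ contributes $q_{jl}$ to each of $q_j$ and $q_l$, and at most $q_{jl}$ to each $w_i$. This proves (\ref{bound}).

Equality requires equality in (\ref{g}), (\ref{size}) and (\ref{cut}) for every $i$. So $d$ is binary, every nonzero entry of $P$ is $1$, and $j\in S_i$ implies $S_j\subseteq S_i$. Since $j\in S_i$ also implies $i\in S_j$, it implies $S_j=S_i$. $\blacksquare$

\medskip

\noindent\textbf{Grouped designs.} We call a binary design \emph{grouped}, with index $\lambda\ge1$, if its treatments can be partitioned into at least two groups so that two distinct treatments share $\lambda-1$ blocks when they are in the same group and $\lambda$ blocks otherwise. The groups need not have equal sizes. Such a design is connected, because any two treatments from different groups meet.

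\medskip

\noindent\textbf{Theorem 5} \ \textit{Let $d^*\in\mathcal D(v,b,k)$ be a grouped design whose replications differ by at most one. Then $d^*$ is F-optimal. If $F_s(d)=F_s(d^*)$ for some $s\ge0$, then $d$ is binary and has the same concurrence matrix as $d^*$, up to a relabelling of the treatments.}

\medskip

\noindent\textbf{Proof} \ If $(v,b,k)=(3,2,2)$, all connected designs are isomorphic, so we exclude this case. Fix $s\ge0$ and let $\lambda$ be the index of $d^*$. Let $r_1^*,\dots,r_v^*$ be the replications of $d^*$, and let $r$ be the largest of them.

For $d^*$, the number $g_i$ is the size of the group containing $i$, and it equals $c-\phi(r_i^*)$. The matrix $M^*$ of $d^*$ is therefore block diagonal. A group whose treatments have replication $\rho$ gives the diagonal block $\phi(\rho)I+J$, with inverse $(I-J/c)/\phi(\rho)$. Hence
\begin{equation}
\tr (M^*)^{-1}=\frac{c-1}{c}\sum_{i=1}^v\frac1{\phi(r_i^*)}. \label{star}
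\end{equation}

Let $d\in\mathcal D(v,b,k)$. We choose the numbers $\phi_i$ and an affine function $L$ as follows. If $d^*$ is equally replicated, take $\phi_i=\phi(r)$ for all $i$, and let $L$ be the tangent at $r$ to the convex function $1/\phi$. Otherwise $r\ge2$, and we take
\[
\phi_i=\phi(r)\ \text{ if }r_i\ge r,\qquad \phi_i=\phi(r-1)\ \text{ if }r_i\le r-1.
\]
In this case let $L$ agree with $1/\phi$ at $r-1$ and $r$. By convexity, the tangent at $r$ is at least $L$ on $[r,\infty)$, and the tangent at $r-1$ is at least $L$ on $(-\infty,r-1]$. Since $\sum r_i=\sum r_i^*$, in both cases
\begin{equation}
\sum_i\Big(\frac2{\phi_i}-\frac{\phi(r_i)}{\phi_i^2}\Big)\ge\sum_iL(r_i)=\sum_iL(r_i^*)=\sum_i\frac1{\phi(r_i^*)}. \label{tangent}
\end{equation}

We next show that every $K_{jl}$ is positive. If $\phi_j$ or $\phi_l$ equals $\min_i\phi_i$, this follows from $c\ge v$. That covers the equally replicated case. In the remaining case $\phi_j=\phi_l=\phi(r)$, and
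\[
K_{jl}\ge\frac{2c-2}{\phi(r)^2}-\frac{v-2}{\phi(r-1)^2}.
\]
As $\phi(r)/\phi(r-1)\le r/(r-1)$, it is enough to check that
\begin{equation}
(2\lambda v-2)(r-1)^2>(v-2)r^2. \label{small}
\end{equation}
This holds if $\lambda\ge2$, since $4(r-1)^2\ge r^2$. It also holds if $r\ge4$, since then $2(r-1)^2\ge r^2$.

Suppose that $\lambda=1$ and $r\le3$. Then $d^*$ has groups of sizes $n$ and $n+k-1$, where $n=v-r(k-1)\ge1$. A treatment of replication $r$ meets all members of a group of size $n+k-1$, and no two of these share a block. So $n+k-1\le r$. This gives $k\le r$ and
\[
v=r(k-1)+n\le(r-1)k+1\le r(r-1)+1.
\]
If $r=3$ then $v\le7$, while (\ref{small}) reads $v<10$. If $r=2$ then $v=3$, $k=2$ and the replications are $2,1,1$, which is the excluded case.

Thus all $K_{jl}>0$. Now (\ref{trM}), (\ref{bound}), (\ref{star}) and (\ref{tangent}) give $F_s(d)\ge F_s(d^*)$.

If equality holds, then $Q=0$ and $d$ has the structure described in Theorem 4. So (\ref{star}) also holds for $d$, with its own replications, and $\sum1/\phi(r_i)=\sum1/\phi(r_i^*)$. By strict convexity, the integers $r_i$ are a rearrangement of the $r_i^*$. The replications determine the group sizes, and the last assertion follows. $\blacksquare$

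\medskip

\noindent\textbf{Corollary 6} \ \textit{The following designs are A-optimal, D-optimal and $\Phi_p$-optimal for $0<p<1$, among all connected designs of the same size:}

\textit{(i) every group divisible design with $\lambda_2=\lambda_1+1$;}

\textit{(ii) every design obtained from a BIBD by deleting pairwise disjoint blocks.}

\medskip

\noindent\textbf{Proof} \ Apply Theorem 5 and Lemma 2. In (ii), the groups are the deleted blocks and the single treatments that lie in none of them. $\blacksquare$

\medskip

Suppose, for instance, that a resolvable BIBD is run one replicate at a time and that blocks can be lost only from the last replicate. By (ii), whichever blocks are lost, no other design with the surviving number of blocks is better under the A- or the D-criterion.

For $k=2$, a binary design is a multigraph. The D-criterion then counts spanning trees, and the A-criterion measures the sum of the effective resistances between pairs of vertices (Bailey and Cameron (2013)). Taking $\lambda=1$ in Theorem 5 gives the following.

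\medskip

\noindent\textbf{Corollary 7} \ \textit{Let $G$ be a complete multipartite graph on at least three vertices, with at least two parts, whose part sizes differ by at most one. Among connected multigraphs with the same numbers of vertices and edges, $G$ is the unique one with the most spanning trees, and the unique one with the least total effective resistance.}

\medskip

Among simple graphs, the statement on spanning trees is due to Cheng (1981) for equal parts and to Petingi and Rodriguez (2002) in general. The statement on resistances, again among simple graphs, follows from a degree bound of Zhou and Trinajsti\'c (2008), to which Theorem 4 reduces for simple graphs when $\lambda=1$, $s=0$ and $\phi_i=\phi(r_i)$.

\section{Further results for partial geometric designs}

The vectors used in Theorem 4 copy the form of the columns of $(M^*)^{-1}$, but are built from the competing design. In this section we do the same for designs whose inverse information matrix is most easily described through the blocks.

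\medskip

\noindent\textbf{Partial geometric designs.} Let $d^*\in\mathcal D(v,b,k)$ be binary, with all replications equal to $r$. It is \emph{partial geometric} if its information matrix has exactly one distinct eigenvalue $\mu$ other than $0$ and $r$; see Bagchi and Bagchi (2001). We write $u=k\mu$. The other eigenvalues of the integer matrix $kC$ are integers, so $u$ is rational by consideration of the trace. It is also an algebraic integer, and hence a positive integer.

Put $f_i=e_i-\one/v$ for $i=1,\dots,v$.

\medskip

\noindent\textbf{Lemma 8} \ \textit{For every $d\in\mathcal D(v,b,k)$, $s\ge0$ and $z_1,\dots,z_v\in\mathbb R^b$,}
\begin{equation}
F_s(d)\ge\sum_{j=1}^v\frac1{r_j+s}\sum_{i=1}^v(f_i+Nz_i)_j^2-k\sum_{i=1}^vz_i'z_i. \label{dual}
\end{equation}
\textit{Equality holds if $d$ is partial geometric and $z_i=N'f_i/(u+ks)$.}

\medskip

\noindent\textbf{Proof} \ Let $W=\diag(r_1+s,\dots,r_v+s)$, so that $C+sI=W-NN'/k$. For all $x$ and $z$ we have $x'NN'x/k\ge2z'N'x-kz'z$. Hence, by Lemma 3(ii),
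\[
f_i'(C+sI)^+f_i\ge2(f_i+Nz_i)'x-x'Wx-kz_i'z_i.
\]
Take $x=W^{-1}(f_i+Nz_i)$ and sum over $i$. Since $\sum f_if_i'=I-J/v$, the left sides add up to $F_s(d)$.

For the stated choice of $z_i$, put $a=1/(u+ks)$. The right side of (\ref{dual}) is then the sum of
\[
\frac{(1+a\theta)^2}{r+s}-ka^2\theta
\]
over the eigenvalues $\theta$ of $NN'$ on the space of contrasts. This term equals $1/(r+s)$ for $\theta=0$, and $1/(\mu+s)$ for $\theta=k(r-\mu)$. $\blacksquare$

\medskip

\noindent\textbf{Theorem 9} \ \textit{Let $d^*\in\mathcal D(v,b,k)$ be a partial geometric design in which any two distinct treatments share $\lambda$ or $\lambda+1$ blocks, for some integer $\lambda\ge0$. Then $d^*$ is F-optimal. If $F_s(d)=F_s(d^*)$ for some $s\ge0$, then $d$ is binary and equally replicated, and its concurrences are $\lambda$ or $\lambda+1$.}

\medskip

\noindent\textbf{Proof} \ For $d^*$ we have $kC=(r(k-1)+\lambda)I-\lambda J-U$, where $U$ is a symmetric $(0,1)$-matrix with row sums $r(k-1)-\lambda(v-1)$. Applying Lemma 3(i) to an eigenvector for $\mu$ gives
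\begin{equation}
u\ge\lambda v. \label{u}
\end{equation}

Let $d\in\mathcal D(v,b,k)$ have incidence matrix $N$, and put $\hat n_{iB}=\min(n_{iB},1)$. Block $B$ contains $\kappa_B=\sum_i\hat n_{iB}$ distinct treatments. Define
\[
m_B=k-\kappa_B,\qquad \eta_j=\sum_Bn_{jB}m_B,\qquad t_{ji}=\sum_Bn_{jB}\hat n_{iB},\qquad \rho_j=r_j+s.
\]
The $t_{ji}$ are integers with $t_{jj}=r_j$ and $\sum_it_{ji}=kr_j-\eta_j$. Since $n_{jB}\le\rho_j$, we also have
\begin{equation}
\sum_j\eta_j=k\sum_Bm_B,\qquad\sum_j\frac{\eta_j}{\rho_j}\le\sum_Bm_B\kappa_B. \label{eta}
\end{equation}

In Lemma 8, let $z_i$ have entries $a(\hat n_{iB}-k/v)$, where $a=1/(u+ks)$. When $d=d^*$, this is the choice that gives equality. Direct calculation gives
\begin{equation}
a^{-2}\sum_iz_i'z_i=bk\Big(1-\frac kv\Big)-\Big(1-\frac{2k}v\Big)\sum_Bm_B. \label{zz}
\end{equation}
With $\delta_{ij}$ the Kronecker symbol,
\[
a^{-1}(f_i+Nz_i)_j=(u+ks)\delta_{ij}+t_{ji}-\frac{u+k\rho_j}v.
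\]
Squaring and summing over $i$, we get
\[
a^{-2}\sum_i(f_i+Nz_i)_j^2=(u+ks+r_j)^2+\sum_{i\ne j}t_{ji}^2-\frac{(u+k\rho_j)^2}v+\frac{2\eta_j(u+k\rho_j)}v.
\]
Every integer $t$ satisfies $(t-\lambda)(t-\lambda-1)\ge0$. Therefore
\begin{equation}
\sum_{i\ne j}t_{ji}^2\ge(2\lambda+1)\big((k-1)r_j-\eta_j\big)-\lambda(\lambda+1)(v-1). \label{int}
\end{equation}
By (\ref{u}), $2u/v-(2\lambda+1)\ge-1$. Hence
\begin{equation}
a^{-2}\sum_i(f_i+Nz_i)_j^2\ge\Psi(\rho_j)-\eta_j+\frac{2k\rho_j\eta_j}v, \label{row}
\end{equation}
where
\[
\Psi(\rho)=\big(u+(k-1)s+\rho\big)^2+(2\lambda+1)(k-1)(\rho-s)-\lambda(\lambda+1)(v-1)-\frac{(u+k\rho)^2}v.
\]
Insert (\ref{zz}) and (\ref{row}) in (\ref{dual}), and use (\ref{eta}). The two terms $\pm(2k^2/v)\sum m_B$ cancel, and $m_B(k-\kappa_B)=m_B^2$. We obtain
\begin{equation}
a^{-2}F_s(d)\ge\sum_j\frac{\Psi(\rho_j)}{\rho_j}-bk^2\Big(1-\frac kv\Big)+\sum_Bm_B^2. \label{sum}
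\end{equation}
For $d^*$, all $m_B$ and $\eta_j$ vanish and (\ref{int}) is an equality, so (\ref{sum}) is an equality too.

Since $\Psi$ is a polynomial of degree at most two, $\Psi(\rho)/\rho$ differs from $\Psi(0)/\rho$ by an affine function. Also $\sum\rho_j=v(r+s)$. Subtracting the equality for $d^*$ from (\ref{sum}) therefore gives
\begin{equation}
a^{-2}\big(F_s(d)-F_s(d^*)\big)\ge\Psi(0)\Big(\sum_j\frac1{r_j+s}-\frac v{r+s}\Big)+\sum_Bm_B^2. \label{gap}
\end{equation}
Here
\[
\Psi(0)=(v-1)\Big(\frac{u^2}v-\lambda(\lambda+1)\Big)+(k-1)(2u-2\lambda-1)s+(k-1)^2s^2.
\]
This is positive: use $u\ge1$ if $\lambda=0$, and use (\ref{u}) with $v\ge3$ if $\lambda\ge1$. By convexity, the right side of (\ref{gap}) is nonnegative. It vanishes only if $d$ is binary and equally replicated. In that case $t_{ji}=\lambda_{ij}$, and equality in (\ref{int}) forces $\lambda_{ij}\in\{\lambda,\lambda+1\}$ for $i\ne j$. $\blacksquare$

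\medskip

The information matrix of a two-class partially balanced design has at most two distinct eigenvalues on the contrasts. If the concurrence matrix is singular, one of them is $r$. They cannot all be $r$, since $\tr C=rv(k-1)/k<r(v-1)$. Thus, for the A- and D-criteria, the designs of Cheng and Bailey (1991) need no restriction on the competitors.

\medskip

\noindent\textbf{Corollary 10} \ \textit{A connected two-class partially balanced design with $\lambda_2=\lambda_1\pm1$ and singular concurrence matrix is A-optimal, D-optimal and $\Phi_p$-optimal for $0<p<1$ in $\mathcal D(v,b,k)$.}

\medskip

Theorem 9 applies in particular to square lattices with at least two replicates, to generalized quadrangles and other partial geometries, and to connected singular group divisible designs with $\lambda_1=\lambda_2+1$. Bailey et al.\ (2020), who compare equally replicated designs, point out that a square lattice stays A-optimal when a replicate is lost. We now have this among all designs, provided two replicates remain.

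\medskip

\noindent\textbf{Linked block designs.} A binary design with equal replications $r$ is a \emph{linked block design} if any two blocks have the same number $\ell\ge1$ of treatments in common. Then $r\ge2$ and $N'N=\theta I+\ell J$, where $\theta=k-\ell>0$. So the design is partial geometric, with $u=kr-\theta$. Its concurrences may differ by more than one, as in $d_3$, and we need a replacement for (\ref{int}).

\medskip

\noindent\textbf{Theorem 11} \ \textit{If $\mathcal D(v,b,k)$ contains a linked block design, then its A-optimal members are exactly its linked block designs.}

\medskip

\noindent\textbf{Proof} \ Let $d^*$ be a linked block design, and put $\alpha=u/(kr)$ and $\beta=k/v=r/b$. Both lie in $(0,1)$, and $\theta=kr(1-\alpha)$. Moreover,
\begin{equation}
k\Big(\alpha-\frac12\Big)=\frac{k(r-2)+2\ell}{2r}\ge\frac12. \label{alpha}
\end{equation}
In particular, $\alpha>1/2$.

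For $d\in\mathcal D(v,b,k)$, let $y_i=N'e_i-(r_i/b)\one$ and $\sigma_i=y_i'y_i$. Then $\sum_iy_i=0$, $(Ny_i)_j=y_i'y_j$, and
\begin{equation}
\sigma_i=\lambda_{ii}-r_i^2/b\ge r_i-r_i^2/b. \label{sigma}
\end{equation}
Take $s=0$ and $z_i=y_i/u$ in Lemma 8. This gives
\begin{equation}
u^2F_0(d)\ge\sum_j\Big[\Big(1-\frac1v\Big)\frac{u^2}{r_j}+\sigma_j\Big(\frac{2u}{r_j}-k\Big)\Big]+\sum_{i,j}\frac{(y_i'y_j)^2}{r_j}, \label{lb}
\end{equation}
with equality for $d^*$.

Let $S=\{j:r_j<2r\}$ and $A=\sum_{j\in S}y_jy_j'/\sqrt{r_j}$, so that $A\one=0$. Since $1/r_i+1/r_j\ge2/\sqrt{r_ir_j}$,
\begin{equation}
\sum_{i,j\in S}\frac{(y_i'y_j)^2}{r_j}\ge\tr A^2\ge\sum_{j\in S}\frac{2\theta\sigma_j}{\sqrt{rr_j}}-\frac{(b-1)\theta^2}r. \label{A}
\end{equation}
The second inequality says that the square of $A-(\theta/\sqrt r)(I-J/b)$ has nonnegative trace. Both inequalities are equalities for $d^*$. Of the remaining terms in the double sum in (\ref{lb}), we keep only those with $i=j$. Then
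\begin{equation}
u^2F_0(d)+\frac{(b-1)\theta^2}r\ge kr\sum_jG_j, \label{G}
\end{equation}
with equality for $d^*$, where
\[
krG_j=\Big(1-\frac1v\Big)\frac{u^2}{r_j}+\sigma_j\Big(\frac{2u}{r_j}-k\Big)+
\begin{cases}
2\theta\sigma_j/\sqrt{rr_j},&j\in S,\\
\sigma_j^2/r_j,&j\notin S.
\end{cases}
\]
Write $\xi=r_j/r$. We claim that $G_j\ge T(\xi)$, where $T$ is the affine function
\[
T(\xi)=(k-\beta)\alpha^2(2-\xi)+1-\beta-(\alpha+\beta-\alpha\beta)(\xi-1).
\]

First let $\xi<2$, and put $x=\sqrt\xi$. The coefficient of $\sigma_j$ in $krG_j$ is
\[
k\Big(\alpha\,\frac2\xi+(1-\alpha)\frac2x-1\Big)>0.
\]
So (\ref{sigma}) gives
\begin{align*}
G_j&\ge\frac{(k-\beta)\alpha^2}{\xi}+(1-\beta\xi)\big(2\alpha+2(1-\alpha)x-\xi\big)\\
&=T(\xi)+(x-1)^2\Big[(k-\beta)\alpha^2\Big(1+\frac1x\Big)^2-(1-\alpha)
+\beta\big\{(x+1)^2-(1-\alpha)(2x+1)\big\}\Big].
\end{align*}
We have $k-\beta>1$, $\alpha>1/2$ and $(1+1/x)^2>2$. So the first term in the square brackets exceeds $1/2$, while $1-\alpha<1/2$. The expression in braces is positive. The claim follows in this case, with equality exactly when $r_j=r$ and $\lambda_{jj}=r_j$.

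Now let $\xi\ge2$. Minimizing $G_j$ over all real $\sigma_j$ gives $G_j\ge k\alpha-k\xi/4-\beta\alpha^2/\xi$. Hence
\begin{align*}
G_j-T(\xi)&\ge k\Big(\alpha-\frac12\Big)\Big(\xi\Big(\alpha+\frac12\Big)-2\alpha\Big)
-\frac{\beta\alpha^2(\xi-1)^2}{\xi}\\
&\qquad-(1-\beta)+(\alpha+\beta-\alpha\beta)(\xi-1).
\end{align*}
By (\ref{alpha}) and $\xi\ge2$, the first term on the right is at least $1/2$. Since $\alpha^2(\xi-1)^2/\xi\le\xi-1$, the other terms add up to at least
\[
(1-\beta)\big(\alpha(\xi-1)-1\big)\ge-(1-\beta)(1-\alpha)>-\frac12.
\]
So in this case the claim holds with strict inequality.

Since $\sum r_j=vr$, the claim gives $\sum G_j\ge vT(1)$, with equality for $d^*$. By (\ref{G}), $F_0(d)\ge F_0(d^*)$. Equality requires that $d$ be binary and equally replicated and that (\ref{A}) hold with equality. Then $\sum y_jy_j'=\theta(I-J/b)$, so that $N'N=\theta I+\ell J$ and $d$ is a linked block design. $\blacksquare$

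\medskip

We end with a consequence for experiments in which the blocks are subjects observed in $k$ periods, under the model with additive period effects and no carry-over. Suppose that $v$ divides $b$ and that $d^*$ is an equally replicated design from Theorem 5, 9 or 11. Split each treatment into $b/v$ copies of replication $k$. By K\"onig's theorem, the resulting $k$-regular bipartite incidence graph is a union of $k$ disjoint perfect matchings, which we take as the periods. Every treatment then occurs equally often in every period, so fitting period effects leaves the information matrix of $d^*$ unchanged. For any other design, fitting them cannot increase the information matrix in the L\"owner order. Hence $d^*$, so arranged, keeps its optimality among all designs for $v$ treatments, $b$ subjects and $k$ periods.

\begin{center}
\bigskip{\large References}
\end{center}

Bagchi, B. and Bagchi, S. (2001). Optimality of partial geometric designs. \textit{Ann. Statist.} \textbf{29}, 577--594.

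Bailey, R. A. (2007). Designs for two-colour microarray experiments. \textit{Appl. Statist.} \textbf{56}, 365--394.

Bailey, R. A. and Cameron, P. J. (2013). Using graphs to find the best block designs. In \textit{Topics in Structural Graph Theory}. Cambridge University Press. arXiv:1111.3768.

Bailey, R. A., Cameron, P. J., Soicher, L. H. and Williams, E. R. (2020). Substitutes for the non-existent square lattice designs for 36 varieties. \textit{J. Agric. Biol. Environ. Stat.} \textbf{25}, 487--499. arXiv:1912.08087.

Cakiroglu, S. A. and Cameron, P. J. (2019). Optimal BIBD-extended designs. arXiv:1902.04496.

Cheng, C.-S. (1978). Optimality of certain asymmetrical experimental designs. \textit{Ann. Statist.} \textbf{6}, 1239--1261.

Cheng, C.-S. (1980). On the E-optimality of some block designs. \textit{J. Roy. Statist. Soc.} B \textbf{42}, 199--204.

Cheng, C.-S. (1981). Maximizing the total number of spanning trees in a graph: two related problems in graph theory and optimum design theory. \textit{J. Combin. Theory} B \textbf{31}, 240--248.

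Cheng, C.-S. (1990). D-optimality of linked block designs and some related results. In \textit{Probability, Statistics and Design of Experiments} (R. R. Bahadur, ed.). Wiley Eastern, New Delhi.

Cheng, C.-S. (1992). On the optimality of (M.S)-optimal designs in large systems. \textit{Sankhy\=a} A \textbf{54}, 117--125.

Cheng, C.-S. and Bailey, R. A. (1991). Optimality of some two-associate-class partially balanced incomplete-block designs. \textit{Ann. Statist.} \textbf{19}, 1667--1671.

Constantine, G. M. (1981). Some E-optimal block designs. \textit{Ann. Statist.} \textbf{9}, 886--892.

Faghihi, M. R., Ghorbani, E., Khosrovshahi, G. B. and Tat, S. (2012). On optimality of designs with three distinct eigenvalues. arXiv:1205.5876.

Jacroux, M. (1984). On the D-optimality of group divisible designs. \textit{J. Statist. Plann. Inf.} \textbf{9}, 119--129.

Jacroux, M. (1985). Some sufficient conditions for the type 1 optimality of block designs. \textit{J. Statist. Plann. Inf.} \textbf{11}, 385--398.

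Kiefer, J. (1975). Construction and optimality of generalized Youden designs. In \textit{A Survey of Statistical Design and Linear Models} (J. N. Srivastava, ed.), 333--353. North-Holland, Amsterdam.

Majumdar, D., Dean, A. M. and Lewis, S. M. (2007). Uniformly balanced repeated measurements designs in the presence of subject dropout. Technical Report 388, University of Southampton.

Petingi, L. and Rodriguez, J. (2002). A new technique for the characterization of graphs with a maximum number of spanning trees. \textit{Discrete Math.} \textbf{244}, 351--373.

Shah, K. R., Raghavarao, D. and Khatri, C. G. (1976). Optimality of two and three factor designs. \textit{Ann. Statist.} \textbf{4}, 419--422.

Shah, K. R. and Sinha, B. K. (1989). \textit{Theory of Optimal Designs}. Springer, New York.

Takeuchi, K. (1961). On the optimality of certain type of PBIB designs. \textit{Rep. Statist. Appl. Res. Un. Japan. Sci. Engrs.} \textbf{8}, 140--145.

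Zhou, B. and Trinajsti\'c, N. (2008). A note on Kirchhoff index. \textit{Chem. Phys. Lett.} \textbf{455}, 120--123.

\end{document}
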